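\documentclass{amsart}

\title{On the Inverse Galois Problem for $\mathrm{SL}_2(\mathbb{F}_{23})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\eniii}{\textnormal{(\roman*)}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sn}{sn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
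\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We construct a regular Galois extension of $\bbQ(s)$ with group
$\SL_2(\bbF_{23})$. In particular this group is a Galois group over every
number field. This extends work of Sonn, Mestre, Kl\"uners, and Karabiyik, who
realised $\SL_2(\bbF_p)$ over $\bbQ$ for $p=5,7,11,13$, and $19$. Our approach
is to study the cohomology modulo $23$ of an explicit family of elliptic K3
surfaces.

The main step is to compute the obstruction to lifting the resulting projective
representation. It is a quaternion algebra, which we split by a rational change
of variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq 5$ be a prime, and write $G_K$ for the absolute Galois group of a
field $K$. A finite Galois extension $L/\bbQ(s)$ is \emph{regular} if $\bbQ$ is
algebraically closed in $L$. By Hilbert's irreducibility theorem the group of
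such an extension is a Galois group over every number field.

The inverse Galois problem asks whether every finite group is a Galois group
over $\bbQ$. For the simple groups $\PSL_2(\bbF_p)$ this was proved by
Zywina~\cite{Z1}, after Shih~\cite{Shih} had given regular realisations
whenever one of $2$, $3$, and $7$ is a non-square modulo $p$.

Far less is known about the double covers $\SL_2(\bbF_p)$. Since $-1$ is the
only involution in $\SL_2(\bbF_p)$, a $\PSL_2(\bbF_p)$-extension of $\bbQ$ can
embed in an $\SL_2(\bbF_p)$-extension only if it is totally real. The
representations attached to elliptic curves and to holomorphic modular forms
are odd, so they never satisfy this condition. There are further obstructions
at the finite places. Table~\ref{table:known} lists the published cases of
which we are aware. None of them has $p>19$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
$p$ & Realisation & References\\
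\hline
$5$ & over $\bbQ$, and regular & Sonn~\cite{Sonn}, Mestre~\cite{M1}\\
$7$ & regular & Mestre~\cite{M2}\\
$11$ & over $\bbQ$ & Kl\"uners~\cite{Kl}\\
$13$, $19$ & over $\bbQ$ & Karabiyik~\cite{Ka}
\end{tabular}
\caption{Realisations of $\SL_2(\bbF_p)$ as a Galois group.}
\label{table:known}
\end{table}

In this article we settle the case $p=23$, in the regular form.

\begin{theorem}\label{thm:main}
The group $\SL_2(\bbF_{23})$ is the Galois group of a regular extension of
$\bbQ(s)$.

In particular every number field has infinitely many linearly disjoint Galois
extensions with group $\SL_2(\bbF_{23})$, and there are infinitely many totally
real Galois extensions of $\bbQ$ with group $\PSL_2(\bbF_{23})$.
\end{theorem}

The preimage of $\PGL_2(\bbF_{23})$ under
$\SL_2(\overline{\bbF}_{23})\to\PGL_2(\overline{\bbF}_{23})$ is a central
extension by $\{\pm1\}$. If $K$ has characteristic $0$ and
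$\rho\colon G_K\to\PGL_2(\bbF_{23})$ is continuous, we write
\[
\beta(\rho)\in H^2(K,\{\pm1\})=\Br(K)[2]
\]
for the pullback of the class of this extension. When $\rho$ takes values in
$\PSL_2(\bbF_{23})$, it lifts to $\SL_2(\bbF_{23})$ if and only if
$\beta(\rho)=0$. We write $(a,b)$ for the class of a quaternion algebra.
Theorem~\ref{thm:main} is deduced from the following.

\begin{theorem}\label{thm:rho}
Let $K=\bbQ(u)$, and let
\[
D=u^2-6u+1 \qquad\text{and}\qquad F=9-4u-16u^2.
\]
There is a continuous homomorphism $\rho\colon G_K\to\PGL_2(\bbF_{23})$ such
that
\begin{enumerate}[label=\eniii]
\item the restriction of $\rho$ to $G_{\Qbar(u)}$ is surjective,
\item the fixed field of $\rho^{-1}(\PSL_2(\bbF_{23}))$ is $K(\sqrt{-23D})$, and
\item $\beta(\rho)=(D,-F)+(-1,-23)$.
\end{enumerate}
\end{theorem}

We obtain $\rho$ from a lattice of rank $4$ in the cohomology of an elliptic K3
surface over $K$. Its discriminant is $161=7\cdot23$ up to squares. Modulo $23$
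it therefore has a non-degenerate quotient of dimension $3$, whose special
orthogonal group is $\PGL_2(\bbF_{23})$.

Several of the techniques come from earlier work. Zywina~\cite{Z1,Z2} realised
orthogonal groups in the cohomology of elliptic surfaces, and we follow him in
computing determinants from root numbers and spinor norms from special values
of $L$-functions. The quadratic twist which takes us from $\PGL_2$ to $\PSL_2$
is in the spirit of Shih~\cite{Shih}. The strategy of finding the residues of
the obstruction and then removing it by a rational base change is
Mestre's~\cite{M1,M2}.

\begin{remark}
K3 surfaces of the kind we use are parametrised by Hilbert modular surfaces,
here for $\bbQ(\sqrt{161})$. Elkies and Kumar~\cite{EK} used elliptic
fibrations to compute such surfaces for discriminants less than $100$. Our
family was found as a line in a two-parameter family, chosen to pass through
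two singular points of the branch curve so that $\beta(\rho)$ has few residues.
Total reality is possible because real multiplication which is defined only
over an imaginary quadratic field can give even representations at a ramified
prime. We claim no novelty for this last observation, and nothing in this
remark is used in the proofs.
\end{remark}

\subsection{Outline of the paper}
In Section~\ref{sec:surface} we write down the K3 surface and define $\rho$.
The determinant and spinor norm are computed in Section~\ref{sec:chars}. In
Section~\ref{sec:local} we describe $\rho$ at each closed point of the affine
$u$-line. We combine these calculations in Section~\ref{sec:proofs} to prove
Theorem~\ref{thm:rho}, and then give the change of variable which proves
Theorem~\ref{thm:main}.

\section{The surface \texorpdfstring{$X$}{X} and the representation
\texorpdfstring{$\rho$}{rho}}\label{sec:surface}

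Throughout $K=\bbQ(u)$. We identify quadratic characters of a field with square
classes, and write $a\sim b$ if $a/b$ is a square. The non-zero squares modulo
$23$ include $2$ and $13$, but not $-1$ or $7$.

\subsection{The Weierstrass equation}
In addition to $D$ and $F$ we define
\begin{gather*}
A=4u^2+u+4,\qquad B=3u^2+2u-2,\qquad C=6u^2-11u+6,\\
V=3u^2+7u+3,\qquad W=A+uD=u^3-2u^2+2u+4.
\end{gather*}
These seven polynomials are irreducible over $\bbQ$ and pairwise coprime. Let
\begin{align*}
R&=(1+At)^2-4Wt,\\
P&=\big((u+1)^2-2(u^2+4u+1)Bt+DB^2t^2\big)R
   +8uVt\big(1-((u+1)W+2uD)t-uADt^2\big),\\
Q&=16u^3V^2W^2\,t^4\,(2Ct+u-2).
\end{align*}
Let $E/K(t)$ be the elliptic curve
\begin{equation}\label{eqn:E}
y^2=x(x^2+Px+Q),
\end{equation}
and let $X/K$ be the associated minimal elliptic surface. We regard $P$ and $Q$
as binary forms of degrees $4$ and $8$, so that $Q$ has a triple zero at
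$t=\infty$. The discriminant of \eqref{eqn:E} is $16Q^2\Delta$, where
$\Delta=P^2-4Q$.

The polynomial $\Delta$ factorises over the field $K(w)$, where $w^2=uW$. Let
$\alpha=u^2-u+1-w$, and let $\bar\alpha$ be its conjugate over $K$. Then
\begin{equation}\label{eqn:norms}
\alpha\bar\alpha=D \qquad\text{and}\qquad (2\alpha-5)(2\bar\alpha-5)=F.
\end{equation}
We define a cubic polynomial $h\in K(w)[z]$ and an element $\Theta\in K(w)$ by
\begin{align*}
h(z)&=\alpha\big(ABz-wB-u(3u^3+9u^2+16u+2)\big)z^2-uA(2-\alpha)z
      +u\big(w(2-\alpha)-u(u+1)\alpha\big),\\
\Theta&=16u^6-32u^5+9u^4+61u^3-2u^2-16u-w(16u^4-16u^3-15u^2+11u+4).
\end{align*}
We have the following polynomial identities, which may be checked by expanding
both sides:
\begin{gather}
u^6A^2\Delta=R\cdot\Nm_{K(w)/K}\big(h(z)h(-z)\big)\quad\text{where } z^2=ut,
\label{eqn:factor}\\
\disc R=16uDW,\qquad \disc h=2uV\alpha(2\bar\alpha-5)(w\Theta)^2.
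\label{eqn:disc}
\end{gather}

For example when $u=1$ we have $w^2=5$, $\Theta=36$, and
\begin{gather*}
P=4+60t+152t^2+900t^3-2916t^4,\qquad Q=67600\,t^4(2t-1),\qquad
R=1-2t+81t^2,\\
h(z)=3\big(9(1-w)z^3+(9w-5)z^2-3(1+w)z+1+w\big).
\end{gather*}
In this case $\Delta$ is separable of degree $8$ and coprime to $Q$, so the
same is true over $K$. By \eqref{eqn:factor} its roots are the two roots of $R$
and the six elements $z^2/u$, where $z$ is a root of $h$ or of its conjugate.

It follows that $X$ is a K3 surface with the singular fibres in
Table~\ref{table:fibres}. The last column gives an element $c$ such that the
tangents at the node of \eqref{eqn:E} are defined by adjoining $\sqrt c$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
$t$ & Type & $c$\\
\hline
$0$ & $\I_8$ & $(u+1)^2$\\
$\infty$ & $\I_6$ & $DA^2B^2$\\
$t_1=(2-u)/(2C)$ & $\I_2$ & $P(t_1)$\\
a root $\theta$ of $\Delta$ & $\I_1$ & $-2P(\theta)$
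\end{tabular}
\caption{The singular fibres of $X$.}
\label{table:fibres}
\end{table}

\subsection{The lattice \texorpdfstring{$N$}{N}}
Substituting in \eqref{eqn:E} shows that there are points $S_1,S_2\in E(K(t))$
and $S_3\in E(K(\sqrt D)(t))$ with
\begin{gather*}
x(S_1)=4u^2Wt,\qquad
x(S_2)=4u^2V^2Wt\left(\frac{1-(W+2D)t}{A^2t-W}\right)^2,\\
x(S_3)=\frac{4u^2V^2}{D}
\left(\frac{1-(A+2(u+1)D)t+2uD^2t^2}{u^2+4u+1-DBt}\right)^2,
\end{gather*}
and that the conjugate of $S_3$ is $-S_3$. By the addition law we may choose
the sign of $S_2$ so that
\[
x(S_1+S_2)=4u^2V^2t^2
\left(\frac{u+u(A-2D)t+2A^2t^2}{u+1+(3u^3+9u^2+16u+2)t}\right)^2.
\]
Setting $u=1$ shows that the three fractions in brackets are in lowest terms,
and have no zero or pole at $t=0$ or $t=t_1$.

Let $\Lambda=H^2(X_{\overline K},\bbZ_{23}(1))$. This is a unimodular
$\bbZ_{23}$-lattice of rank $22$ and discriminant $-1$. Let $N\subset\Lambda$
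be spanned by the zero section, the components of the fibres, and
$S_1,S_2,S_3$.

\begin{lemma}\label{lemma:N}
The lattice $N$ is $G_K$-stable of rank $18$, and $\disc N\sim-161$. Moreover
\begin{enumerate}[label=\eniii]
\item $N$ is the orthogonal sum of a unimodular lattice and $\bbZ_{23}n$, where
$n$ is fixed by $G_K$ and $n^2=-46/13$.
\item $G_K$ acts on $N$ through the Galois group of $K(\sqrt D)/K$. The
$(-1)$-eigenspace of the non-trivial element has Gram matrix
$\big(\begin{smallmatrix}-4&2\\2&-4\end{smallmatrix}\big)\oplus(-14/3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Shioda's formula~\cite[Theorem~8.6]{Shioda} the height of a section $S$ is
$4+2(S\cdot O)$ minus a contribution from each reducible fibre. If $Q$ vanishes
to order $m$ at a point and $x(S)$ vanishes there to order $i$, where
$0\leq i\leq m$, then $S$ meets the component $\pm i$ of the fibre $\I_{2m}$
and the contribution is $i(2m-i)/(2m)$. At $t=\infty$ we have $i=4-\deg x(S)$.
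The heights of $S_1$, $S_2$, $S_1+S_2$, and $S_3$ are therefore
\[
4-\tfrac78-\tfrac32=\tfrac{13}8,\qquad 6-\tfrac78-\tfrac32=\tfrac{29}8,\qquad
6-\tfrac32=\tfrac92,\qquad 6-\tfrac43=\tfrac{14}3.
\]
Hence $\langle S_1,S_2\rangle=-3/8$, and the regulator of $S_1,S_2$ is $23/4$.
The height pairing is Galois invariant, so $S_3$ is orthogonal to $S_1$ and
$S_2$.

The zero section and the fibre components span a lattice of rank $15$ and
discriminant $8\cdot6\cdot2$, which is a unit in $\bbZ_{23}$. Its orthogonal
complement in $N$ is spanned by the projections of the $S_i$, and carries the
negative of the height pairing. Thus
$\disc N=-96\cdot\frac{23}4\cdot\frac{14}3=-16\cdot161$. For (i) we take $n$ to
be the projection of $S_2+\frac3{13}S_1$.

The components of the fibres $\I_8$ and $\I_2$ are defined over $K$.
Conjugation of $\sqrt D$ negates $S_3$ and reverses the chain
$\Gamma_1,\dots,\Gamma_5$ of non-identity components of $\I_6$. The eigenspace
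in (ii) is therefore spanned by $\Gamma_1-\Gamma_5$, $\Gamma_2-\Gamma_4$, and
the projection of $S_3$.
\end{proof}

\subsection{The representation \texorpdfstring{$\rho$}{rho}}
Let $T\subset\Lambda$ be the orthogonal complement of $N$. It has rank $4$ and
$\disc T\sim161$. Since $\disc N$ has valuation $1$, the lattice $N$ is
primitive. The discriminant forms of $N$ and $T$ are therefore opposite,
compatibly with the action of $G_K$. By Lemma~\ref{lemma:N}(i) we may write
$T=T_0\perp\bbZ_{23}e$, where $T_0$ is unimodular and $e^2=46/13$, and $G_K$
acts trivially on the radical $\bbF_{23}e$ of $T/23T$.

Let $\Tbar$ be the quotient of $T/23T$ by its radical. This is a non-degenerate
quadratic space of dimension $3$ over $\bbF_{23}$, and
\begin{equation}\label{eqn:discT}
\disc\Tbar\sim161\cdot\tfrac{13}{46}=\tfrac{7\cdot13}{2}\sim-1.
\end{equation}
Recall that $\SO(\Tbar)\cong\PGL_2(\bbF_{23})$, and that the kernel of the
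spinor norm corresponds to $\PSL_2(\bbF_{23})$.

\begin{defn}
Let $\bar g\in\Or(\Tbar)$ denote the action of $g\in G_K$. We define
$\rho\colon G_K\to\SO(\Tbar)\cong\PGL_2(\bbF_{23})$ by
$\rho(g)=\det(\bar g)\bar g$, and we write $\beta=\beta(\rho)$.
\end{defn}

\section{The determinant and the spinor norm}\label{sec:chars}

\subsection{The determinant}

\begin{lemma}\label{lemma:det}
The determinant of the action of $G_K$ on $T$, and on $\Tbar$, is the quadratic
character $DF$.
\end{lemma}

\begin{proof}
Let $H\subset\Lambda\otimes\bbQ_{23}$ be the orthogonal complement of the zero
section and the fibre components. Consider first a semistable elliptic surface
over a finite field. If $\phi$ is Frobenius then $\det(-\phi\mid H)$ is the
root number, which is $(-1)^m$ where $m$ is the number of places of split
multiplicative reduction (see \cite[Section~2]{Z2}). Moreover $\dim H$ is $4$
less than the number of geometric singular fibres. Thus $H$ has the same
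determinant as the sum, over the bad places, of the representations induced
from the quadratic characters $c$. By spreading out and the Chebotarev density
theorem this also holds for $X/K$. Table~\ref{table:fibres} gives
\[
\det H\sim D\cdot P(t_1)\cdot\disc\Delta\cdot
\prod_{\Delta(\theta)=0}(-2P(\theta)).
\]
We have $\Delta=-4Q$ at the four roots of $P$, and the leading coefficient of
$P$ is $DA^2B^2$. Computing the resultant of $P$ and $\Delta$ in two ways we
find
\[
\prod_{\Delta(\theta)=0}(-2P(\theta))\sim\prod_{P(\xi)=0}Q(\xi)
\sim\prod_{P(\xi)=0}(\xi-t_1)\sim D\cdot P(t_1).
\]
Therefore $\det H\sim\disc\Delta$, which is the sign of the action of $G_K$ on
the roots of $\Delta$. By \eqref{eqn:norms}--\eqref{eqn:disc},
\[
\disc\Delta\sim\disc R\cdot(uW)^3\Nm_{K(w)/K}(\disc h)
\sim uDW\cdot uW\cdot DF\sim F.
\]
Finally $H$ is the sum of $T\otimes\bbQ_{23}$ and the span of the projections
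of the $S_i$, and the latter has determinant $D$. The determinants on $T$ and
$\Tbar$ agree because the radical is fixed.
\end{proof}

\subsection{The spinor norm}
We normalise the spinor norm $\sn$ so that the reflection in a vector $a$ has
spinor norm $-a^2/2$. The next lemma is a form of the argument in
\cite[Section~2]{Z2}.

\begin{lemma}\label{lemma:AT}
The spinor norm of the action of $G_K$ on $\Lambda\otimes\bbQ_{23}$ is the
$23$-adic cyclotomic character, modulo squares.
\end{lemma}

\begin{proof}
By the Chebotarev density theorem it suffices to show that $\sn(\phi)\sim q$
for the Frobenius $\phi$ of an elliptic K3 surface over a field $\bbF_q$ of
characteristic greater than $23$. Let $k$ be the rank of its N\'eron--Severi
group over $\bbF_q$, let $d$ be the absolute value of the discriminant, and let
$M\subset\Lambda\otimes\bbQ_{23}$ be the orthogonal complement.

The Tate conjecture holds for this surface~\cite{ASD}, so $1-\phi$ is
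invertible on $M$. The Artin--Tate formula~\cite{Milne} states that
$q\det(1-\phi\mid M)$ is $d$ times the order of the Brauer group, and this
order is a square~\cite{LLR}. By the Hodge index theorem
$\disc M\sim(-1)^kd$. Zassenhaus' formula~\cite{Za}, in our normalisation,
now gives
\[
\sn(\phi)\sim(-1)^{22-k}\disc M\cdot\det(1-\phi\mid M)\sim d\cdot d/q\sim q.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:sn}
The composite of $\rho$ with the quotient map to
$\PGL_2(\bbF_{23})/\PSL_2(\bbF_{23})$ is the quadratic character $-23D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:N}(ii) an element $g\in G_K$ has spinor norm $1$ on $N$ if
it fixes $\sqrt D$, and $3\cdot\frac73=7$ otherwise. The cyclotomic character
modulo squares is the quadratic character $-23$. By Lemma~\ref{lemma:AT} the
spinor norm of $g$ on $T$ is therefore a unit, whose Legendre symbol is given
by the character $-23D$.

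The isometries of $T$ which are trivial on both $\Tbar$ and the radical form a
pro-$23$ group, and every reflection of $\Tbar$ lifts to a reflection of $T_0$.
Hence the spinor norm of $g$ on $T$ reduces to $\sn(\bar g)$. By
\eqref{eqn:discT} the element $-1\in\Or(\Tbar)$ has spinor norm
$(-\frac12)^3\disc\Tbar\sim1$, so $\sn(\rho(g))=\sn(\bar g)$.
\end{proof}

\section{The local behaviour of \texorpdfstring{$\rho$}{rho}}\label{sec:local}

By a \emph{place} $v$ we mean a closed point of the affine $u$-line over
$\bbQ$. We write $K_v$ for the completion, $k_v$ for the residue field, and
$I_v\subset G_v$ for the inertia and decomposition groups. The residue of
$\beta$ is denoted $\partial_v\beta\in k_v^\times/(k_v^\times)^2$.

\subsection{The places dividing \texorpdfstring{$uVW$}{uVW}}
We use the following description of the moduli space of elliptic K3 surfaces.
Consider equations $y^2=x^3+ax+b$, where $a$ and $b$ are complex binary forms
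of degrees $8$ and $12$. By Miranda~\cite[Proposition~5.1]{Mir} such an
equation is semistable, in the sense of geometric invariant theory, unless $a$
and $b$ vanish at a common point to orders greater than $4$ and $6$
respectively. Those which define K3 surfaces with rational double points are
stable. By Odaka and Oshima~\cite[Theorem~7.9]{OO} the period map extends to an
isomorphism from the GIT quotient to the Baily--Borel compactification, under
which these K3 surfaces correspond to the complement of the boundary.

\begin{lemma}\label{lemma:cusps}
If $v$ divides $uVW$ then the image of $\beta$ in $\Br(K_v)$ is $(-1,-23D)$. In
particular $\partial_v\beta$ is trivial. Moreover the order of $\rho(G_K)$ is
divisible by $11$.
\end{lemma}

\begin{proof}
Modulo $v$ the equation \eqref{eqn:E} becomes $y^2=x^2(x+P)$, where
\[
P\equiv
\begin{cases}
(1+2t)^2(1-4t)^2 & \pmod u,\\
D^{-1}(u^2+4u+1-DBt)^2R & \pmod V,\\
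(1+At)^2\big((u+1)^2+(8uV-2(u^2+4u+1)B)t+DB^2t^2\big) & \pmod W.
\end{cases}
\]
In each case the two quadratic factors are coprime, so $P$ has no root of
multiplicity greater than $2$. The forms $a$ and $b$ are proportional to $P^2$
and $P^3$, so the reduction is semistable. It is not a K3 surface with rational
double points, so the periods of $X$ tend to the boundary as $u$ approaches a
complex point of $v$. A period map on a punctured disc with finite monodromy
extends over the puncture~\cite[Corollary~4.11]{Sch}. Therefore $I_v$ has
infinite image on $\Lambda$, and hence on $T$.

By the monodromy theorem a power of a generator of $I_v$ acts on
$T\otimes\bbQ_{23}$ as $\exp(\nu)$, where $\nu\neq0$ is nilpotent and
skew-adjoint. For $g\in G_v$ we have $g\nu g^{-1}=\chi(g)\nu$, where $\chi$ is
the cyclotomic character. Let $k\leq3$ be maximal such that $\nu^k\neq0$. The
image $\ell$ of $\nu^k$ is $G_v$-stable and totally isotropic. It is a line,
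because $\disc T$ is not a square. A primitive vector of $T$ which reduces into
the radical has a square of valuation $1$, so $\ell\cap T$ maps onto an
isotropic line in $\Tbar$.

Thus $\rho(G_v)$ lies in a Borel subgroup of $\PGL_2(\bbF_{23})$. This subgroup
meets $\PSL_2(\bbF_{23})$ in a group of odd order $11\cdot23$ and index $2$, so
its cohomology with coefficients in $\{\pm1\}$ is inflated from the quotient of
order $2$. An involution lifts to an element of order $4$ in
$\SL_2(\overline{\bbF}_{23})$. By Lemma~\ref{lemma:sn} it follows that
$\beta=(-23D,-23D)=(-1,-23D)$ over $K_v$.

Finally let $\psi$ be the character of $G_v$ on $\ell$. Since $\nu^k$ induces
an isomorphism from the dual of $\ell$ to $\ell$, we have $\psi^2=\chi^k$. At
the place $u=0$ the residue field is $\bbQ$, so the reduction of $\chi^k$
modulo $23$ has order divisible by $11$.
\end{proof}

\subsection{The remaining places}\label{sec:rdp}
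Suppose from now on that $v$ does not divide $uVW$, so that $Q$ is non-zero
modulo $v$. The constant term of $P$ is $(u+1)^2$, and its coefficient of $t$
is $4$ when $u=-1$. Its leading coefficient is $DA^2B^2$, and its coefficient
of $t^3$ is
\[
-2(u^2+4u+1)A^2B+(2A-4W)DB^2-8u^2ADV,
\]
which is coprime to $ABD$. Hence the reduction of $P$ has at most simple zeros
at $0$ and $\infty$. The reduction of \eqref{eqn:E} is therefore a K3 surface
with rational double points, and its fibres over the zeros of $Q$ are as
follows.
\begin{itemize}
\item At $t=0$ the fibre is $\I_8$, except that it is $\I_{10}$ if $u=2$ and
$\I_4^*$ if $u=-1$.
\item At $t=\infty$ the fibre is $\I_6$, except that it is $\I_8$ if $C=0$ and
$\I_2^*$ if $ABD=0$.
\item If $(u-2)C\neq0$ the fibre at $t=t_1$ is $\I_2$ or $\mathrm{III}$.
\end{itemize}

After a finite extension of $K_v$ the singularities can be resolved
simultaneously, and the resolution is unique up to the Weyl group
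(Brieskorn~\cite{Br} and Artin~\cite{Ar}, see also \cite{CLL}). Choosing one
identifies $\Lambda$ with the cohomology of the resolved special fibre. Let
$\Phi\subset\Lambda$ be the root system generated by its exceptional curves.
It has one irreducible component for each reducible fibre, and it contains the
non-identity fibre components of $X$. We use two standard consequences.
\begin{enumerate}[label=(\alph*)]
\item The group $G_v$ acts on $\Lambda$ as $G_{k_v}$ acts on the cohomology of
the resolved special fibre, up to elements of the Weyl group of $\Phi$. In
particular $I_v$ acts through the Weyl group.
\item Suppose that the roots $\theta_1,\dots,\theta_m$ of $\Delta$ are those
reducing to a point $t_0$ with $Q(t_0)\neq0$. The family is locally of the form
$y^2-cx^2=(\text{unit})\prod(t-\theta_i)$, where $c=-2P(t_0)$. The
corresponding component of $\Phi$ is $\{e_i-e_j\}$. An element of $G_v$ fixing
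$t_0$ permutes the $e_i$ as it permutes the $\theta_i$, and multiplies them by
the quadratic character $c$.
\end{enumerate}

\begin{lemma}\label{lemma:odd}
If $v$ does not divide $uVWDF$ then $\rho(I_v)$ has order $1$ or $3$. In
particular $\partial_v\beta$ is trivial. At the place $u=2/3$ the order is $3$.
\end{lemma}

\begin{proof}
Since $v$ does not divide $D$, the group $I_v$ fixes $N$ pointwise. The
pointwise stabiliser of a set of vectors in a Weyl group is generated by the
reflections it contains~\cite[Section~1.12]{Hum}. By (a), $I_v$ therefore acts
through the group generated by the reflections in roots orthogonal to $N$.

No such root lies over a zero of $Q$. Indeed, over these points the fibre
components of $X$ either generate the whole component of $\Phi$, or give one of
the inclusions
\[
A_7+A_1\subset A_9,\qquad A_5+A_1\subset A_7,\qquad A_7\subset D_8,\qquad
A_5\subset D_6,
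\]
and in each case the orthogonal complement contains no roots. By (b) the action
of $I_v$ on $\Lambda$ therefore factors through its action on the roots of
$\Delta$.

By \eqref{eqn:norms} and \eqref{eqn:disc} the group $I_v$ fixes $w$ and the
roots of $R$, and $\disc h$ has even valuation at the places above $v$. Hence a
generator of $I_v$ induces even permutations of the roots of $h$ and of its
conjugate, so its action has order $1$ or $3$. The residue is trivial because
$\rho$ becomes unramified over a totally ramified extension of odd degree.

At $(u,w)=(2/3,16/9)$ the cubic $h$ reduces to $-\frac{116}{27}(z-1)^3$, and
$\Theta$ has a simple zero, so $\disc h$ has valuation $2$. If the roots of $h$
were unramified this valuation would be at least $6$. Therefore $I_v$ permutes
them cyclically. The corresponding roots of $\Delta$ reduce to $t_0=3/2$,
whereas $t_1=1/2$. By (b) the action on $\Lambda$ has order $3$. Since $N$ is
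fixed, the same is true on $T$, and hence on $\Tbar$.
\end{proof}

\subsection{The residues at \texorpdfstring{$D$ and $F$}{D and F}}
The following lemma reduces the remaining residues to the calculation of one
character.

\begin{lemma}\label{lemma:reflection}
Suppose that, as a representation of $G_v$, the space $T\otimes\bbQ_{23}$ is
the sum of an unramified representation and a ramified quadratic character
$\eta$. Then $\partial_v\beta\sim-DF\eta$.
\end{lemma}

\begin{proof}
Let $\delta=DF$. Since $I_v$ acts with order $2$ and fixes the radical, we have
$\Tbar=\eta\perp T'$ where $T'$ is unramified. By Lemma~\ref{lemma:det} the
determinant of $T'$ is $\delta\eta$. The image of $G_v$ has order prime to
$23$, so we may use the usual formulae for Stiefel--Whitney classes. Since
$\SL_2$ is the spin cover of $\SO_3$, over $K_v$ we have
\[
\beta=w_2(\Tbar\otimes\delta)=w_2(\Tbar)+(\delta,\delta)
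=w_2(T')+(\eta,\delta\eta)+(\delta,-1).
\]
Both $\eta$ and $\delta$ have odd valuation, so the three terms on the right
have residues $1$, $\delta\eta$, and $-1$.
\end{proof}

The norm of $\Theta$ is coprime to $DF$. Hence if $v$ is $D$ or $F$ then, by
\eqref{eqn:norms} and \eqref{eqn:disc}, the place $v$ splits in $K(w)$, and
$\disc h$ has valuation $1$ at one place above $v$ and is a unit at the other.
Thus $I_v$ acts as a single transposition on the six roots of $\Delta/R$.

\begin{lemma}\label{lemma:F}
At the place $F=0$ we have $\partial_v\beta\sim D$.
\end{lemma}

\begin{proof}
The roots of $R$ are unramified and $N$ is fixed by $I_v$. We work at the place
above $v$ where $2\bar\alpha-5$ vanishes. In its residue field
\[
w=\tfrac5{16}(4u+3),\qquad \alpha=\tfrac58(1-4u),\qquad V=5w,\qquad
2\alpha-5=-4w.
\]
The double root of $h$ is $z_0=\frac{12}{35}(2u+1)$, and at $t_0=z_0^2/u$ we
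have
\[
P(t_0)=\tfrac{120}7\,w^3t_0^2\,(5u-1).
\]
This is non-zero, so $Q(t_0)\neq0$. As in the proof of Lemma~\ref{lemma:odd} it
follows that $I_v$ acts on $\Lambda$ as the reflection in a root $e_1-e_2$,
which lies in $T$. By (b) the group $G_v$ acts on this root through the
character $\eta=-2P(t_0)\disc h$. In $K_v$ we have
\[
-2P(t_0)\sim-21(4u+3)(5u-1)\qquad\text{and}\qquad
\disc h\sim\frac{2uV\alpha}{2\alpha-5}\,F\sim u(4u-1)F.
\]
Since $u(4u-1)(4u+3)(5u-1)\equiv189/16\pmod F$ and $21\cdot189=63^2$, we obtain
$\eta\sim-F$. The claim follows from Lemma~\ref{lemma:reflection}.
\end{proof}

\begin{lemma}\label{lemma:D}
At the place $D=0$ we have $\partial_v\beta\sim-F$.
\end{lemma}

\begin{proof}
We consider the components of $\Phi$ in turn. Those over $t=0$ and $t=t_1$ are
generated by curves defined over $K$, so they are fixed by $G_v$.

The component over $t=\infty$ is $D_6$. The $2$-torsion section $(0,0)$ meets
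one of the two far components of the fibre $\I_2^*$, so $G_{k_v}$ acts
trivially on the Dynkin diagram. By (a) the group $G_v$ acts through the
normaliser of $A_5$ in the Weyl group of $D_6$. This is the product of
$\{\pm1\}$ and the Weyl group of $A_5$, and $-1$ reverses the diagram of $A_5$.
Hence $G_v$ acts on the line orthogonal to $A_5$ through the character $D$. The
span of $D_6$ is therefore the sum of three trivial characters and three copies
of $D$.

Two roots of $\Delta/R$ reduce to $\infty$. They have valuation $-1$, so $Q$
has valuation $-5$ at each of them. As $4Q=P^2$ there, these two roots are
ramified, and so the other four roots of $\Delta/R$ are unramified.

It remains to consider the roots of $R$. Modulo $D$ we have $W\equiv A$,
$V\equiv25u$, and $R\equiv(1-At)^2$. Moreover $P(1/A)\equiv-8u^2V/A$ is
non-zero. By (b) these roots contribute one ramified character, namely
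\[
-2P(1/A)\disc R\sim AV\cdot uDW\sim D.
\]

We have shown that $\Lambda\otimes\bbQ_{23}$ is the sum of an unramified
representation and four copies of the character $D$. By Lemma~\ref{lemma:N}(ii)
exactly three of them occur in $N$. We may therefore apply
Lemma~\ref{lemma:reflection} with $\eta=D$.
\end{proof}

\section{Regular extensions with group
\texorpdfstring{$\SL_2(\bbF_{23})$}{SL2(F23)}}\label{sec:proofs}

\subsection{The image and the obstruction}
We now combine the local calculations.

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
Part (ii) is Lemma~\ref{lemma:sn}.

By Dickson's classification the maximal subgroups of $\PSL_2(\bbF_{23})$ have
order $253$, $24$, or $22$. By Lemmas~\ref{lemma:cusps} and \ref{lemma:odd} the
order of $\rho(G_K)$ is divisible by $33$, so $\rho(G_K)$ contains
$\PSL_2(\bbF_{23})$. It follows from (ii) that $\rho$ is surjective. The image
of $G_{\Qbar(u)}$ is then a normal subgroup of $\PGL_2(\bbF_{23})$. It is not
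contained in $\PSL_2(\bbF_{23})$, because $D$ is not a square in $\Qbar(u)$.
This proves (i).

By Lemmas~\ref{lemma:cusps}, \ref{lemma:odd}, \ref{lemma:F}, and \ref{lemma:D}
the classes $\beta$ and $(D,-F)$ have the same residue at every closed point of
the affine line. By Faddeev's exact sequence~\cite[Section~6.4]{GS} their
difference lies in $\Br(\bbQ)$. We evaluate it in $\Br(\bbQ((u)))$, into which
$\Br(\bbQ)$ injects. There $D$ is a square, so $(D,-F)=0$, and
$\beta=(-1,-23)$ by Lemma~\ref{lemma:cusps}. This proves (iii).
\end{proof}

\subsection{A rational curve which splits the obstruction}
Over $K(\sqrt{-23D})$ the representation $\rho$ takes values in
$\PSL_2(\bbF_{23})$, and its obstruction is
\[
(-23,-F)+(-1,-23)=(-23,F).
\]
We therefore look for a rational function $u(s)$ such that $-23D$ is a square
and $F$ is a norm from $\bbQ(\sqrt{-23})(s)$. Both conditions hold at $u=2/9$,
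where $81D=-23$ and $81F=593=15^2+23\cdot4^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ be a variable, let $m=r^2+50r+648$, and set
\[
u=\frac29-\frac{46r}{9m}.
\]
Then
\[
D=-23\left(\frac{r^2-648}{9m}\right)^2\qquad\text{and}\qquad
(9m)^2F=593m^2+4600mr-33856r^2.
\]
The last expression is $593f(r)$, where
\[
f(r)=(r^2+ar+648)^2-br^2,\qquad a=50+\frac{2300}{593},\qquad
b=37\left(\frac{828}{593}\right)^2.
\]
Completing the square gives
\[
f(r)=\left(r^2+ar+648-\tfrac b2\right)^2+b\left(ar+648-\tfrac b4\right).
\]
Since $ab\neq0$ we may define a quadratic polynomial $r\in\bbQ[s]$ by
\[
b\left(ar+648-\tfrac b4\right)=23s^2.
\]
This makes $\bbQ(s)$ an extension of $K$ of degree $4$ in which $-23D$ is a
square. Both $f(r)$ and $593$ are norms from $\bbQ(\sqrt{-23})(s)$, so
$(-23,F)=0$ in $\Br(\bbQ(s))$.

By Theorem~\ref{thm:rho}(ii) and (iii) the restriction of $\rho$ to
$G_{\bbQ(s)}$ takes values in $\PSL_2(\bbF_{23})$ and lifts to a homomorphism
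\[
\widetilde\rho\colon G_{\bbQ(s)}\to\SL_2(\bbF_{23}).
\]
By Theorem~\ref{thm:rho}(i) the group $\rho(G_{\Qbar(s)})$ has index at most
$2$ in the simple group $\PSL_2(\bbF_{23})$, so it is the whole group. An
involution of $\PSL_2(\bbF_{23})$ lifts to an element whose square is $-1$.
Hence $\widetilde\rho(G_{\Qbar(s)})=\SL_2(\bbF_{23})$, and the kernel of
$\widetilde\rho$ cuts out the required regular extension.

The statement about number fields follows from Hilbert's irreducibility
theorem. In an $\SL_2(\bbF_{23})$-extension of $\bbQ$ every complex conjugation
is $\pm1$, so the fixed field of the centre is totally real.
\end{proof}

\end{document}
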